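\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\Bis}{\mathop{\mathrm{Bis}}\nolimits}
\newcommand{\skel}[1]{^{(#1)}}
\newcommand{\Is}{\mathop{\mathrm{Is}}\nolimits}
\newcommand{\dom}{\mathop{\boldsymbol d}\nolimits}
\newcommand{\ran}{\mathop{\boldsymbol r}\nolimits}
\newcommand{\Ind}{\mathop{\mathrm{Ind}}\nolimits}
\newcommand{\inv}{^{-1}}
\newcommand{\p}{\varphi}
\newcommand{\G}{\mathscr G}
\newcommand{\kG}{\Bbbk\mathscr G}
\newcommand{\R}{\mathfrak R}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}}

\numberwithin{equation}{section}

\title[Criteria for \'etale groupoid algebras]{Criteria for primeness, primitivity and semiprimitivity of \'etale groupoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

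\begin{document}

\begin{abstract}
We characterize the Hausdorff ample groupoids whose algebras are prime or semiprime. Under hypotheses on the isotropy groups, we replace Steinberg's sufficient conditions for semiprimitivity and primitivity by necessary and sufficient ones. Examples showing that such hypotheses are needed disprove Exel's Effros--Hahn conjecture and give a finitely generated group whose modular group algebra is prime but not semiprimitive. The criteria are applied to inverse semigroups.
\end{abstract}

\maketitle

\section{Introduction}
Let $\G$ be an ample groupoid, let $\Bbbk$ be a commutative ring with unit and let $\kG$ be the convolution algebra introduced in~\cite{St10}. Steinberg proved that $\kG$ is semiprimitive if the isotropy group algebras $\Bbbk G_x$ are semiprimitive for a $\Bbbk$-dense set of units $x$. Over a field, he proved that $\kG$ is primitive if $\Bbbk G_x$ is primitive for some $x$ with $\Bbbk$-dense orbit~\cite[Theorems~4.4 and~4.11]{St16}. He obtained converses when the units in question are isolated, and he settled the case of effective Hausdorff groupoids separately. The simplicity theorem of the same paper has since been completed~\cite{CEPSS,SS}. Our purpose is to find necessary and sufficient conditions for the other two properties, assuming neither effectiveness nor the existence of isolated points.

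The first step extends the theorems of Connell and Passman on group rings to every Hausdorff ample groupoid (Theorem~\ref{t:connell}). Call an open, conjugation invariant bundle $N$ of finite subgroups $N_x\leq G_x$ a \emph{finite normal subgroupoid}. Then $\kG$ is semiprime if and only if $\Bbbk$ is reduced and no such order $|N_x|$ is a zero divisor in $\Bbbk$. It is prime if and only if $\Bbbk$ is a domain, $\G$ is topologically transitive and every such $N$ is trivial.

Our main result on semiprimitivity is Theorem~\ref{t:semiprimitive}. Suppose that each $\Bbbk G_x$ has nilpotent Jacobson radical. Over a field this holds, for instance, for finite, polycyclic-by-finite or virtually free isotropy. We compute the radical of $\kG$, Hausdorff or not, and show that $\kG$ is semiprimitive exactly when it is semiprime. For Hausdorff $\G$, semiprimitivity is therefore decided by the finite normal subgroupoids. If $\G$ is also second countable, then the converse of Steinberg's theorem holds.

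For primitivity, let $\Bbbk$ be an uncountable field and let $\G$ be second countable with polycyclic-by-finite isotropy. We prove that every primitive ideal of $\kG$ is induced from a primitive ideal of an isotropy group algebra (Theorem~\ref{t:EH}). If $\G$ is Hausdorff, then $\kG$ is primitive if and only if $\G$ has a dense orbit and satisfies an infinite conjugacy class condition (Theorem~\ref{t:primitive}). The algebras $\Bbbk G_x$ need not be primitive here.

We do not obtain criteria for primitivity or semiprimitivity with arbitrary isotropy; these would include the corresponding open problems for groups. In fact, our statements become false without their hypotheses. Exel conjectured that primitive ideals of ample groupoid algebras are always induced from primitive ideals (see~\cite{St21}). Example~\ref{e:exel} refutes this over every base ring, and Example~\ref{e:countable} refutes it over countable fields with isotropy groups $\mathbb Z$ and $\mathbb Z^2$. Example~\ref{e:passman} is a finitely generated group whose algebra in characteristic $p$ is prime but not semiprimitive. It contradicts the conjecture, discussed in Passman's survey~\cite{PaSurvey}, that the radical of the algebra of a finitely generated group is the sum of its nilpotent ideals.

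Section~2 sets up a compactness argument for comparing ideals at a single unit. Section~3 treats primeness and semiprimeness. Section~4 contains the results on semiprimitivity and primitivity, followed by the examples, and Section~5 specializes to inverse semigroups.

\subsubsection*{Historical note}
Some necessary and some sufficient conditions for $\kG$ to be (semi)prime were given by Steinberg~\cite{St19}, and the sufficient conditions were refined by Rigby and van den Hove~\cite[Theorem~4.4]{RH}. For groupoids of actions and partial actions of groups there are criteria in terms of invariant ideals, coming from the theory of graded rings~\cite{Pa84,LLOW}. Exel's conjecture was proved in~\cite{St21} when every non-zero module over each $\Bbbk G_x$ has a maximal submodule, a condition that already fails for $G_x=\mathbb Z$. Nguyen~\cite{Ng} recently described the primitive ideals of certain higher rank graph algebras over uncountable fields. Our converse to Steinberg's theorem has an analogue for $C^*$-simplicity due to Boldrini~\cite{Bo}, and an infinite conjugacy class condition for measured groupoids appears in~\cite{BCDK}. The sources of individual arguments are given where they are used.

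\section{Groupoids, their algebras and their ideals}
We follow the notation of~\cite{St16}. Throughout, $\Bbbk$ is a non-zero commutative ring with unit, $0$ counts as a zero divisor, and modules are unitary left modules. The Jacobson radical of a ring $A$ is $J(A)$.

\subsection{\'Etale groupoids}
An \'etale groupoid $\G$ is \emph{ample} if its unit space $\G\skel 0$, which we assume non-empty, is Hausdorff and has a basis of compact open sets. The set $\Bis_c(\G)$ of compact open local bisections is then a basis for the arrow space $\G\skel 1$. The groupoid is \emph{Hausdorff} if $\G\skel 1$ is, in which case $\G\skel 0$ is clopen. We write $\dom$ and $\ran$ for domain and range, $\mathcal O_x$ for the orbit of $x$, $G_x$ for its isotropy group and $\Is(\G)$ for the closed set $\bigcup_xG_x$. One calls $\G$ \emph{topologically transitive} if any two non-empty open invariant sets of units meet.

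For $F\subseteq\Is(\G)$, put $F_x=F\cap G_x$. We call $F$ \emph{normal} if $gF_{\dom(g)}g\inv=F_{\ran(g)}$ for all arrows $g$, and \emph{bounded} if $\sup_x|F_x|<\infty$. Openness of $F$ always refers to $\G\skel 1$. If $B\subseteq \Is(\G)$ is open, then the conjugates of its elements form the open normal set $\bigcup_{U\in \Bis_c(\G)}UBU\inv$. A \emph{finite normal subgroupoid} is an open normal set $N$ such that every $N_x$ is a finite subgroup of $G_x$. It is \emph{trivial} if $N=\G\skel 0$. We say that $\G$ is \emph{ICC} if every bounded open normal set is contained in $\G\skel 0$. For groups these notions have their usual meaning.

\subsection{\'Etale groupoid algebras}
The algebra $\kG$ is the span in $\Bbbk^{\G\skel 1}$ of the characteristic functions $\chi_U$ with $U\in\Bis_c(\G)$. We write convolution as juxtaposition, so that $\chi_U\chi_V=\chi_{UV}$. The algebra has local units. If $\G$ is Hausdorff, it consists of the locally constant functions of compact support. A set $X\subseteq\G\skel 0$ is \emph{$\Bbbk$-dense} if no non-zero element of $\kG$ vanishes on $\dom\inv(X)$. For Hausdorff groupoids this is the same as being dense~\cite[Proposition~4.2]{St16}.

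The \emph{entries} of $\p\in\kG$ are the finite formal sums
\[\p_{y,x}=\sum_{\dom(g)=x,\ \ran(g)=y}\p(g)g\qquad (x,y\in\G\skel 0).\]
They satisfy $(\psi\p)_{z,x}=\sum_y\psi_{z,y}\p_{y,x}$.

\begin{Lemma}\label{l:germ}
If $\p_{y,x}=0$, then $\chi_W\p\chi_V=0$ for all sufficiently small compact open neighborhoods $V$ of $x$ and $W$ of $y$ in $\G\skel 0$.
\end{Lemma}
\begin{proof}
Write $\p=\sum_ic_i\chi_{U_i}$ with $U_i\in\Bis_c(\G)$. If $U_i$ has no arrow from $x$ to $y$, then the compact set $\{(\ran(g),\dom(g))\mid g\in U_i\}$ misses $(y,x)$, and so $WU_iV=\emptyset$ for small $V,W$. If $U_i$ and $U_j$ contain the same arrow $g$ from $x$ to $y$, then $U_iV=U_jV$ once $V\subseteq\dom(U_i\cap U_j)$. The coefficients of the $U_i$ containing $g$ add up to $\p(g)=0$, and the lemma follows.
\end{proof}

\subsection{Fibers of ideals}
For an ideal $I$ of $\kG$, let $I_{y,x}=\{\p_{y,x}\mid\p\in I\}$ and $I_x=I_{x,x}$. Multiplying by bisections through arrows $g$ and $h$ shows that $gI_{\dom(g),\ran(h)}h=I_{\ran(g),\dom(h)}$. Hence $I_x$ is an ideal of $\Bbbk G_x$, and it determines all entries of $I$ along $\mathcal O_x$. Writing $\psi_{x,y}\p_{y,x}=(\psi_{x,y}h)(h\inv\p_{y,x})$ with $h$ an arrow from $x$ to $y$, we obtain
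\begin{equation}\label{eq:product}
(II')_x\subseteq I_xI'_x.
\end{equation}

A $\Bbbk G_x$-module $M$ induces the $\kG$-module $\Ind_x(M)=\Bbbk\dom\inv(x)\otimes_{\Bbbk G_x}M$, which is simple if $M$ is~\cite[Proposition~7.19]{St10}. If $Q$ is the annihilator of $M$, then by~\cite[Proposition~1]{St21} the annihilator of $\Ind_x(M)$ is
\[\Ind_x(Q)=\{\p\mid g\inv\p_{\ran(g),\ran(h)}h\in Q\ \text{for all}\ g,h\in\dom\inv(x)\}.\]
For an ideal $I$ it follows that
\begin{equation}\label{eq:adjoint}
I\subseteq\Ind_x(Q)\iff I_x\subseteq Q.
\end{equation}
When $Q$ is primitive, we call $\Ind_x(Q)$ an \emph{induced primitive ideal}.

Demeneghi~\cite{De} and Steinberg~\cite{St21} showed, in effect, that an ideal is determined by its fibers $I_x$. We need the stronger fact that one fiber can witness infinitely many non-inclusions.

\begin{Prop}\label{p:compact}
Let $\G$ be an ample groupoid and $P$ an ideal of $\kG$.
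\begin{enumerate}
\item If $P$ is prime and $I_1,I_2,\ldots$ are ideals not contained in $P$, then there is a unit $x$ with $(I_n)_x\nsubseteq P_x$ for all $n$.
\item If $P$ is semiprime and $I$ is an ideal not contained in $P$, then there is a unit $x$ with $(I_x)^n\nsubseteq P_x$ for all $n$.
\end{enumerate}
\end{Prop}
\begin{proof}
For $\p\in\kG$, let $\Sigma(\p)=\{(y,x)\mid\p_{y,x}\notin P_{y,x}\}$ and let $Z(\p)$ be its projection to the second coordinate. By Lemma~\ref{l:germ}, applied to the difference of $\p$ and an element of $P$, we have $(y,x)\notin\Sigma(\p)$ if and only if $\chi_W\p\chi_V\in P$ for some compact open rectangle $W\times V$ containing $(y,x)$. Thus $\Sigma(\p)$ is closed. It lies in $K\times K$, where $K\subseteq \G\skel 0$ is compact open with $\p=\chi_K\p\chi_K$. Therefore $Z(\p)$ is compact.

If $Z(\p)=\emptyset$, then finitely many such rectangles cover $K\times K$. Partition $K$ into compact open sets $V_i$ so that each $V_i\times V_j$ lies in one of them. Then $\p=\sum_{i,j}\chi_{V_i}\p\chi_{V_j}\in P$. So $Z(\p)\neq\emptyset$ whenever $\p\notin P$. The product formula for entries gives $Z(\psi\p)\subseteq Z(\p)$.

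In case (1), choose $\p_1\in I_1\setminus P$ and then $\p_{n+1}\in I_{n+1}\p_n\setminus P$. In case (2), put $I_n=I^n$ and choose $\p_1\in I\setminus P$ and $\p_{n+1}\in\p_n\kG\p_n\setminus P$. Either way $\p_n\in I_n$, and the $Z(\p_n)$ form a decreasing sequence of non-empty compact sets. If $x$ belongs to all of them, then $(I_n)_x\nsubseteq P_x$ for all $n$. For (2), now apply \eqref{eq:product}.
\end{proof}

\section{Primeness and semiprimeness of groupoid algebras}
In this section $\G$ is a Hausdorff ample groupoid. We shall use the theorems of Connell and Passman for a group $\Gamma$, in the form stated in~\cite[Theorems~4.1 and~4.2]{St19}. The ring $\Bbbk\Gamma$ is prime if and only if $\Bbbk$ is a domain and $\Gamma$ has no non-trivial finite normal subgroup. It is semiprime if and only if $\Bbbk$ is reduced and no finite normal subgroup has order a zero divisor in $\Bbbk$.

We begin with the structure of normal sets with finite fibers.

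\begin{Lemma}\label{l:normal}
Let $F$ be an open normal set with every $F_x$ finite.
\begin{enumerate}
\item The function $x\mapsto|F_x|$ is lower semicontinuous. Every non-empty open $W\subseteq\G\skel 0$ contains a non-empty compact open $V$ such that $F\cap\dom\inv(V)$ is a disjoint union of $m\geq0$ compact open bisections with domain $V$. Its characteristic function $z$ is central in $\chi_V\kG\chi_V$.
\item The torsion elements of $D_x=\langle F_x\rangle$ form a finite group $N_x$ with $D_x/N_x$ free abelian, and $N=\bigcup_xN_x$ is a finite normal subgroupoid.
\item Suppose that $F$ is a finite normal subgroupoid and that a prime $p$ divides some $|F_x|$. Then there is a $V$ as in (1) with $p\mid m$, and there is a non-empty bounded open normal set consisting of arrows of order~$p$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Finitely many distinct elements of $F_x$ lie in disjoint compact open bisections inside $F$ with a common domain. This gives semicontinuity, which therefore holds for any open subset of $\Is(\G)$. By Baire's theorem, $|F_x|$ is bounded on some non-empty open subset of $W$. Near a point where it attains its maximum $m$ on that subset, the $m$ bisections exhaust $F$. This gives $V$, and $z$ is central because $F$ is normal.

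The group $D_x$ is finitely generated and has finite conjugacy classes, so the first claim of (2) is a theorem of B.~H.~Neumann (see~\cite[Section~4.1]{PaBook}). The set $D=\bigcup_xD_x=\bigcup_n(F\cup F\inv\cup\G\skel 0)^n$ is open and normal. Hence so is $N=\bigcup_{n\geq1}\{g\in D\mid g^n\in\G\skel 0\}$.

For (3), the arrows of order $p$ in $F$ form a non-empty set $F'$, which is open since $\G\skel 0$ is clopen. Apply (1) with $W=\dom(F')$. Then $p\mid m$, and the set of conjugates of $F'\cap\dom\inv(V)$ has fibers of size at most $m$.
\end{proof}

The next lemma is the argument behind the uniqueness theorem of Clark, Exel and Pardo~\cite{CEP}. A tuple of functions is said to be supported in a set if each component is.

\begin{Lemma}\label{l:isotropy}
Let $\p=(\p_1,\ldots,\p_r)\in(\kG)^r$ and suppose that $\p_i(x)\neq0$ for some $i$ and some unit $x$. Then every neighborhood of $x$ contains a compact open $V\subseteq\G\skel 0$ such that $\chi_V\p\chi_V$ is non-zero and supported in $\Is(\G)$. Consequently, every non-zero sub-bimodule of $(\kG)^r$ has a non-zero element supported in $\Is(\G)$.
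\end{Lemma}
\begin{proof}
Start with a small compact open neighborhood $V$ of $x$ on which $\p_i$ does not vanish. Cover the support of $\p$ by $U_1,\ldots,U_q\in\Bis_c(\G)$ and treat these in turn. If $VU_jV$ contains an arrow $g\notin\Is(\G)$, shrink $V$ to a neighborhood of $\dom(g)$ with $VU_jV=\emptyset$. At the end $V$ is non-empty and all $VU_jV$ lie in $\Is(\G)$. For the last statement, first multiply by a bisection to move a non-zero value to a unit.
\end{proof}

The usual proof of Connell's theorem rests on coverings of a group by finitely many cosets. We replace this by a counting lemma, proved by a bounded search tree argument of a kind familiar in parameterized complexity. Its advantage is a bound that is the same at every unit.

Let $\Bbbk$ be a field, $\Omega$ a set and $\Lambda$ a set of linear functionals on the vector space $\Bbbk\Omega$ with basis $\Omega$. A finite subset of $\Omega$ is \emph{dependent} if it supports a non-zero vector killed by all of $\Lambda$. A minimal dependent set is a \emph{circuit}.

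\begin{Lemma}\label{l:circuit}
If each functional in $\Lambda$ is non-zero on at most $m$ points of $\Omega$, then each $\omega\in\Omega$ lies in at most $(s-1)!\,m^{s-1}$ circuits of size $s$.
\end{Lemma}
\begin{proof}
For each finite independent set $T$, fix $|T|$ functionals from $\Lambda$ whose common kernel on $\Bbbk T$ is zero. Let $\partial T$ be the set of points outside $T$ at which one of them is non-zero, so that $|\partial T|\leq m|T|$. Suppose that $T$ is a non-empty proper subset of a circuit $C$. There is a vector $v$ with support exactly $C$ that is killed by $\Lambda$. If $C$ missed $\partial T$, the fixed functionals would kill the restriction of $v$ to $T$, which is non-zero. Thus $C$ meets $\partial T$. So every circuit of size $s$ through $\omega$ is obtained from $\{\omega\}$ in $s-1$ steps, each adjoining a point of $\partial T$ to the current set $T$.
\end{proof}

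We can now show that linear identities in $\kG$ come from bounded normal sets.

\begin{Prop}\label{p:delta}
Let $\Bbbk$ be a field, let $\psi_1,\ldots,\psi_r\in\kG$ and consider the bimodule
\[M=\Big\{\p\in(\kG)^r\ \Big|\ \sum_i\p_i\eta\psi_i=0\ \text{for all}\ \eta\in\kG\Big\}.\]
Let $0\neq\p\in M$ be supported in $\Is(\G)$. Then there are a bounded open normal set $F$ and a unit $x$ such that
\[0\neq\p_{x,x}=\sum_{\nu=1}^lg_\nu\theta^\nu_{x,x}\]
with $g_\nu\in G_x$ and with $\theta^\nu\in M$ supported in $F$.
\end{Prop}
\begin{proof}
For a unit $y$, put $\Omega_y=G_y\times\{1,\ldots,r\}$ and identify $\Bbbk\Omega_y$ with $(\Bbbk G_y)^r$. Let $\Lambda_y$ consist of the functionals
\[\lambda_{U,h}(g,i)=(\chi_U\psi_i)(g\inv h)\qquad(U\in\Bis_c(\G),\ \ran(h)=y).\]
For a tuple $\theta$ supported in $\Is(\G)$ we have $\lambda_{U,h}(\theta_{y,y})=\sum_i(\theta_i\chi_U\psi_i)(h)$. Hence $\theta\in M$ if and only if $\Lambda_y$ kills $\theta_{y,y}$ for every $y$.

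Cover the support of $\psi_i$ by $m_i\geq1$ bisections and let $m=\sum_im_i$. The support of $\chi_U\psi_i$ has at most $m_i$ arrows with domain $\dom(h)$, so $\lambda_{U,h}$ is non-zero on at most $m$ points. Moreover, if $\gamma,\delta$ are arrows from $y$ to $y'=\ran(h)$ and $\delta\in C\in\Bis_c(\G)$, then
\[\lambda_{U,h}(\gamma g\delta\inv,i)=\lambda_{C\inv U,\gamma\inv h}(g,i).\]
It follows that the bijection $(g,i)\mapsto(\gamma g\delta\inv,i)$ carries circuits of $\Omega_y$ to circuits of $\Omega_{y'}$.

Choose a unit $x_0$ with $\p_{x_0,x_0}=\sum_{j=1}^nc_j(b_j,i_j)\neq 0$, where the pairs $(b_j,i_j)$ are distinct and all $c_j\neq0$. Choose compact open bisections $B_j\ni b_j$ inside the support of $\p_{i_j}$, with a common domain $V$, such that $B_j\cap B_{j'}=\emptyset$ if $b_j\neq b_{j'}$. Whenever we shrink $V$, we restrict the $B_j$ accordingly. For $a\in\Bbbk^n$, let $\p^a$ be the tuple whose $i$-th component is $\sum_{i_j=i}a_j\chi_{B_j}$. By Lemma~\ref{l:germ} we may assume that $\chi_V\p=\p^c$.

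For $y\in V$, let $K_y$ be the space of $a\in\Bbbk^n$ such that $\Lambda_y$ kills $\p^a_{y,y}$. It is cut out by finitely many equations
\[\sum_ja_j(\chi_{B_j}\chi_U\psi_{i_j})(h)=0\qquad(\ran(h)=y).\]
The coefficients are locally constant in $h$ and $\ran$ is open, so $K_{y'}\subseteq K_y$ for all $y'$ near $y$. Shrinking $V$ about a point where $\dim K_y$ is least, we may assume that $K_y=K$ is independent of $y\in V$. Then $c\in K$, and $\p^a\in M$ for all $a\in K$.

A subspace of $\Bbbk^n$ is spanned by its non-zero vectors of minimal support. Write $c=a^1+\cdots+a^l$ with each $a^\nu$ such a vector of $K$. For \emph{every} $y\in V$, the support of $\p^{a^\nu}_{y,y}$ is then a circuit. Pick $j_\nu$ in the support of $a^\nu$ and put
\[\theta^\nu=\chi_{B_{j_\nu}\inv}\p^{a^\nu}\in M.\]
For $y\in V$, the support of $\theta^\nu_{y,y}$ is a circuit of size at most $n$ containing $(y,i_{j_\nu})$. Let $F$ be the open normal set of conjugates of arrows in the supports of the $\theta^\nu$. Since conjugation preserves circuits, for any unit $y$ each element of $F_y$ occurs in a circuit of $\Omega_y$ of size at most $n$ through one of $(y,1),\ldots,(y,r)$. Lemma~\ref{l:circuit} gives $|F_y|\leq r\sum_{s=1}^ns!\,m^{s-1}$, and so $F$ is bounded. Finally, take any $x\in V$ and let $g_\nu$ be the arrow of $B_{j_\nu}$ at $x$.
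\end{proof}

\begin{Thm}\label{t:connell}
Let $\G$ be a Hausdorff ample groupoid and $\Bbbk$ a commutative ring with unit.
\begin{enumerate}
\item $\kG$ is semiprime if and only if $\Bbbk$ is reduced and $|N_x|$ is not a zero divisor in $\Bbbk$ for any finite normal subgroupoid $N$ and any unit $x$.
\item $\kG$ is prime if and only if $\Bbbk$ is a domain, $\G$ is topologically transitive and $\G$ has no non-trivial finite normal subgroupoid.
\end{enumerate}
\end{Thm}
\begin{proof}
We first prove necessity. If $\kG$ is semiprime (prime), then so is each non-zero corner $\chi_V\kG\chi_V$, whose center is therefore reduced (a domain). This center contains a copy of $\Bbbk$. If $V$ and $W$ lie in disjoint invariant sets, then $\chi_V\kG\chi_W=0$, so primeness forces topological transitivity.

Let $N$ be a finite normal subgroupoid and $p$ a prime dividing some $|N_x|$. Lemma~\ref{l:normal} provides a central element $z$ of a corner $\chi_V\kG\chi_V$ with $z^2=mz$ and $p\mid m$. As $z$ takes the value $1$ at some non-unit, $z$ and $z-m\chi_V$ are non-zero, and so $\kG$ is not prime. If $|N_x|$ is a zero divisor, we can choose $p$ so that $pc=0$ for some $c\neq0$. Then $cz\neq0=(cz)^2$ and $\kG$ is not semiprime.

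For sufficiency, assume first that $\Bbbk$ is a field. Suppose that $\kG$ has a non-zero ideal of square zero. By Lemma~\ref{l:isotropy}, it contains some $\psi\neq0$ supported in $\Is(\G)$. Apply Proposition~\ref{p:delta} with $r=1$ and $\p=\psi_1=\psi$ to get $F$ and $x$, and form $D_x$ and $N$ as in Lemma~\ref{l:normal}(2). Put $\alpha=\psi_{x,x}\neq 0$. Each $\theta^\nu_{x,x}$ belongs to the left ideal
\[L=\{a\in\Bbbk D_x\mid a\,\Bbbk G_x\,\alpha=0\}\]
of $\Bbbk D_x$. Hence $\alpha=\sum_tt\alpha_t$ with all $\alpha_t\in L$, where $t$ runs over a left transversal of $D_x$ in $G_x$. For $d\in D_x$, the part of $\alpha_tdt\inv\alpha=0$ supported in $D_x$ is $\alpha_td\alpha_t$. Some $\alpha_t$ is non-zero, and so $\Bbbk D_x$ is not semiprime. By Passman's theorem, $D_x$ has a finite subgroup whose order is zero in $\Bbbk$. This subgroup lies in $N_x$, whence $|N_x|=0$ in $\Bbbk$. This proves (1) for fields.

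Now assume the conditions of (2) and suppose that $II'=0$ with $I,I'$ non-zero ideals. The sets $\{y\mid I_y\neq0\}$ and $\{y\mid I'_y\neq0\}$ are non-empty, open and invariant, so they meet. Hence there are $\p\in I$ and $\psi\in I'$ that are non-zero at a common unit. By Lemma~\ref{l:isotropy}, we may replace $\p$ by a non-zero element of $I$ supported in $\Is(\G)$ such that $\psi(y)\neq0$ whenever $\p_{y,y}\neq0$. Proposition~\ref{p:delta} yields $F$, $x$ and some $0\neq\theta^\nu_{x,x}\in\Bbbk D_x$ with $\theta^\nu_{x,x}\psi_{x,x}=0$ and $\psi_{x,x}\neq0$. But $N$ is trivial, so $D_x$ is free abelian and $\Bbbk G_x$ is a free left module over the domain $\Bbbk D_x$. This contradiction proves (2) for fields.

For a domain $\Bbbk$, (2) follows by passing to the field of fractions. Finally, let $\Bbbk$ be reduced and let $\psi\kG\psi=0$ with $\psi\neq0$. Some minimal prime $\mathfrak p$ of $\Bbbk$ omits a value of $\psi$. The algebra of $\G$ over the field of fractions of $\Bbbk/\mathfrak p$ is then not semiprime, and so some $|N_x|$ belongs to $\mathfrak p$. Since minimal primes consist of zero divisors, (1) follows.
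\end{proof}

Parts (2) and (3) of Lemma~\ref{l:normal} give a version that is easier to check.

\begin{Cor}\label{c:orderp}
Let $\G$ be a Hausdorff ample groupoid and $\Bbbk$ a field of characteristic $p>0$. Then $\kG$ fails to be semiprime if and only if there is a non-empty bounded open normal set consisting of arrows of order $p$.
\end{Cor}

\section{Primitivity and semiprimitivity}
From now on, groupoids are Hausdorff only when this is stated.

\subsection{Semiprimitivity}
Consider the intersection of all induced primitive ideals,
\[\R=\bigcap_{x\in\G\skel 0}\Ind_x(J(\Bbbk G_x)).\]
Concretely, $\p\in\R$ if and only if $g\inv\p_{\ran(g),\dom(g)}\in J(\Bbbk G_{\dom(g)})$ for every arrow $g$. In particular $\R_x\subseteq J(\Bbbk G_x)$. The hypothesis of~\cite[Theorem~4.4]{St16} forces $\R=0$, so that theorem is a special case of the next one.

\begin{Thm}\label{t:radical}
Let $\G$ be an ample groupoid and $\Bbbk$ a commutative ring with unit. Suppose that each fiber $\R_x$ is nilpotent, of index possibly depending on $x$. Then $J(\kG)=\R$, and this ideal is the prime radical of $\kG$.
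\end{Thm}
\begin{proof}
Let $P$ be the prime radical. Then $P\subseteq J(\kG)\subseteq\R$, because $\R$ is an intersection of primitive ideals. If $\R\nsubseteq P$, then Proposition~\ref{p:compact}(2) gives a unit $x$ at which $\R_x$ is not nilpotent.
\end{proof}

We come to the main result on semiprimitivity.

\begin{Thm}\label{t:semiprimitive}
Let $\G$ be an ample groupoid and $\Bbbk$ a commutative ring with unit such that $J(\Bbbk G_x)$ is nilpotent for every unit $x$. The following are equivalent.
\begin{enumerate}
\item $\kG$ is semiprimitive.
\item $\kG$ is semiprime.
\item $\R=0$.
\end{enumerate}
If $\G$ is Hausdorff, they are equivalent to:
\begin{enumerate}
\item[(4)] $\Bbbk$ is reduced and $|N_x|$ is not a zero divisor in $\Bbbk$ for any finite normal subgroupoid $N$ and any unit $x$.
\end{enumerate}
If $\G$ is Hausdorff and second countable, they are also equivalent to:
\begin{enumerate}
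\item[(5)] The units $x$ with $\Bbbk G_x$ semiprimitive form a dense subset of $\G\skel 0$.
\end{enumerate}
\end{Thm}
\begin{proof}
Theorems~\ref{t:radical} and~\ref{t:connell} give the statements about (1)--(4). For Hausdorff groupoids, (5) implies (3) because dense sets are $\Bbbk$-dense. So let $\G$ be Hausdorff and second countable, and suppose that (2) holds while (5) fails. Then $\Bbbk$ is reduced, and $\G\skel 1$ has only countably many compact open subsets.

Let $H$ be the interior of $\Is(\G)$ and let $X=\{x\mid G_x\subseteq H\}$, an invariant set. Its complement is covered by the boundaries of the closed sets $\dom(U\cap\Is(\G))$ with $U\in\Bis_c(\G)$, and so is meager. By Baire's theorem, the set of $x\in X$ with $J(\Bbbk G_x)\neq0$ is not meager.

For each positive integer $n$ that is a zero divisor in $\Bbbk$, fix $c_n\neq0$ with $nc_n=0$. If $x\in X$ and $J(\Bbbk G_x)\neq0$, then $\Bbbk G_x$ is not semiprime, so $G_x$ has a finite normal subgroup of such an order $n$. This subgroup equals $B\cap G_x$ for a compact open $B\subseteq H$. Setting $\p=c_n\chi_B$, we see that for some $m$ the point $x$ belongs to
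\[Y=\{y\in X\mid J(\Bbbk G_y)^m=0,\ \p_{y,y}\neq0,\ \p_{y,y}\,\Bbbk G_y\,\p_{y,y}=0\}.\]
Only countably many pairs $(\p,m)$ arise. For one of them, therefore, $Y\cap V$ is dense in some non-empty compact open $V\subseteq\G\skel 0$. Replace $\p$ by $\p\chi_V\neq0$.

If $U\in\Bis_c(\G)$ is contained in $H$, then $\p\chi_U\p$ is a locally constant function supported in $\dom\inv(V)$ and vanishing on $\dom\inv(Y\cap V)$. Hence it is zero. It follows that $\p_{x,x}\Bbbk G_x\p_{x,x}=0$, and so $\p_{x,x}\in J(\Bbbk G_x)$, for \emph{all} $x\in X$. As $X$ is invariant and $\p$ is supported in $\Is(\G)$, the ideal $I$ generated by $\p$ lies in $\Ind_x(J(\Bbbk G_x))$ for all $x\in X$. By \eqref{eq:product} and \eqref{eq:adjoint}, $(I^m)_y=0$ for $y\in Y$. Thus the elements of $I^m\chi_V$ vanish on $\dom\inv(Y\cap V)$, and so $I^m\chi_V=0$. Since $\p=\chi_V\p$, we get $I^{m+1}=0$, contradicting (2).
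\end{proof}

Let us indicate the scope of the hypothesis when $\Bbbk$ is a field. If $\Gamma_0$ is normal of index $n$ in $\Gamma$, then $J(\Bbbk\Gamma)^n\subseteq J(\Bbbk\Gamma_0)\Bbbk\Gamma$ (see~\cite[Chapter~7]{PaBook} for this and the next facts). So it is enough that each isotropy group have a normal subgroup of finite index with semiprimitive algebra. Over any field, this covers virtually right orderable groups, among them the finite, polycyclic-by-finite and virtually free groups. Over a field of characteristic $p$ that is not algebraic over $\mathbb F_p$, it covers all groups with a subgroup of finite index having no $p$-torsion.

For polycyclic-by-finite isotropy the argument applies to quotients of $\kG$ as well.

\begin{Cor}\label{c:jacobson}
Let $\G$ be an ample groupoid with polycyclic-by-finite isotropy groups and $\Bbbk$ a field. Then every semiprime ideal of $\kG$ is an intersection of induced primitive ideals.
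\end{Cor}
\begin{proof}
Let $P$ be semiprime and let $I$ be the intersection of the induced primitive ideals containing it. By \eqref{eq:adjoint}, $I_x/P_x\subseteq J(\Bbbk G_x/P_x)$. This radical is nilpotent because $\Bbbk G_x$ is a noetherian Jacobson ring~\cite{GM}. Hence $I=P$ by Proposition~\ref{p:compact}(2).
\end{proof}

\subsection{Primitivity}
Call a prime ideal $P$ \emph{countably separated} if there are ideals $I_1,I_2,\ldots$ not contained in $P$ such that every ideal properly containing $P$ contains some $I_n$. The connection with primitivity goes back to Dixmier~\cite{Di} and Irving~\cite{Ir}, and the first part of the next lemma is an argument of Martindale~\cite{Ma}. We include a proof because our algebras need be neither unital nor noetherian.

Recall that a simple module over an algebra of countable dimension over an uncountable field has only algebraic endomorphisms. Indeed, its endomorphism ring is a division algebra of countable dimension, whereas for transcendental $f$ the elements $(f-\lambda)\inv$ are linearly independent.

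\begin{Lemma}\label{l:separated}
Let $A$ be an algebra with local units over a field $\Bbbk$, spanned by a subring $A_0$, and let $I$ be a non-zero ideal.
\begin{enumerate}
\item There are non-zero $z\in I$ and $a\in A_0$ with $zra=arz$ for all $r\in A$.
\item If $A$ is primitive, $A_0$ is countable and $\Bbbk$ is uncountable, then $I\cap A_0\neq0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose $0\neq z=\sum_{i=1}^n\lambda_ia_i\in I$ with $\lambda_i\in\Bbbk$, $a_i\in A_0$ and $n$ least, and put $a=a_1$. For $r\in A_0$, the element $zra-arz\in I$ has a shorter expression, and so vanishes. This gives (1) by linearity.

For (2), let $M$ be a faithful simple module. Then $M=AaM$, and we define $f\colon M\to M$ by $f(\sum r_jav_j)=\sum r_jzv_j$. If $\sum r_jav_j=0$, then $w=\sum r_jzv_j$ satisfies $asw=zs\sum r_jav_j=0$ for all $s\in A$, which forces $w=0$ as $aM\neq0$. So $f$ is a well-defined endomorphism. It satisfies $f(av)=zv$ and hence is non-zero. Being algebraic and invertible, it satisfies an equation $1=\sum_{j=1}^d\mu_jf^j$.

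Since $A$ is prime and spanned by $A_0$, there is a non-zero product $b=ar_1a\cdots r_{d-1}a$ with all $r_i\in A_0$. Let $b_j\in I$ result from replacing the first $j$ factors $a$ by $z$. Then $b_j$ acts on $M$ as $f^jb$. By faithfulness, $b=\sum_j\mu_jb_j\in I\cap A_0$.
\end{proof}

We also need a supply of simple modules for the isotropy groups. A prime algebra over a field $K$ is \emph{rational} if its extended centroid is $K$. For a prime noetherian ring $R$, the extended centroid $C$ is the center of the classical ring of quotients. The algebra $RC\otimes_CK$ is rational over $K$ for every extension field $K$ of $C$ (see~\cite[Section~1]{Lo}). A theorem of Lorenz and Passman~\cite{LP} (see also~\cite[Section~0.1]{Lo}) says that if $\Gamma$ is polycyclic-by-finite and $K$ is algebraically closed and not algebraic over a finite field, then every rational quotient of $K\Gamma$ is primitive.

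\begin{Lemma}\label{l:generic}
Let $\Gamma$ be a polycyclic-by-finite group, $\Bbbk$ an uncountable field and $Q$ a prime ideal of $\Bbbk\Gamma$. Given $a_1,a_2,\ldots\in\Bbbk\Gamma\setminus Q$, there is a primitive ideal containing $Q$ and none of the $a_n$.
\end{Lemma}
\begin{proof}
Group algebras of $\Gamma$ over fields are noetherian. Choose a countable subfield $\Bbbk_0$ such that $\Bbbk_0\Gamma$ contains the $a_n$ and a generating set of $Q$. The ideal $Q_0=Q\cap\Bbbk_0\Gamma$ is prime because $\Bbbk_0\Gamma$ spans $\Bbbk\Gamma$. The extended centroid $C$ of $R=\Bbbk_0\Gamma/Q_0$ is a countable field, and so it embeds over $\Bbbk_0$ in the algebraic closure $K$ of $\Bbbk$. Then $RC\otimes_CK$ is a rational quotient of $K\Gamma$ containing $R$. Hence there is a simple $K\Gamma$-module $M$ whose annihilator in $\Bbbk_0\Gamma$ is $Q_0$. Its annihilator $Q'$ in $\Bbbk\Gamma$ contains $Q$ and no $a_n$.

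It remains to see that $Q'$ is primitive. As $M$ is finitely presented, $M=K\otimes_EM'$ for a finite extension $E$ of $\Bbbk$ and a necessarily simple $E\Gamma$-module $M'$. This module is finitely generated over $\Bbbk\Gamma$, so it has a simple quotient over $\Bbbk\Gamma$. Let $I\supseteq Q'$ be the annihilator of that quotient. Then $IM'$ is a proper $E\Gamma$-submodule of $M'$ and hence is zero. Thus $I=Q'$.
\end{proof}

\begin{Thm}\label{t:EH}
Let $\G$ be a second countable ample groupoid with polycyclic-by-finite isotropy groups and $\Bbbk$ an uncountable field. The following are equivalent for an ideal $P$ of $\kG$.
\begin{enumerate}
\item $P$ is primitive.
\item $P$ is prime and countably separated.
\item $P$ is an induced primitive ideal.
\end{enumerate}
\end{Thm}
\begin{proof}
We know that (3) implies (1). The $\chi_U$ with $U\in\Bis_c(\G)$ generate a countable subring spanning $\kG$. Applying Lemma~\ref{l:separated}(2) to its image in $\kG/P$ shows that (1) implies (2).

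Assume (2), with separating ideals $I_n$. By Proposition~\ref{p:compact}(1) there is a unit $x$ with $(I_n)_x\nsubseteq P_x$ for all $n$. By \eqref{eq:adjoint}, the ideal $\Ind_x(P_x)$ contains $P$ and no $I_n$, so it equals $P$. Since $\Bbbk G_x$ is noetherian, there are primes $Q_1,\ldots,Q_s\supseteq P_x$ with $Q_1\cdots Q_s\subseteq P_x$. By \eqref{eq:product} and \eqref{eq:adjoint},
\[\Ind_x(Q_1)\cdots\Ind_x(Q_s)\subseteq\Ind_x(P_x)=P.\]
As $P$ is prime, $P=\Ind_x(Q_i)$ for some $i$, and so $(I_n)_x\nsubseteq Q_i$ for all $n$. Lemma~\ref{l:generic} provides a primitive ideal $Q\supseteq Q_i$ containing no $(I_n)_x$. Then $\Ind_x(Q)$ contains $P$ and no $I_n$, whence $P=\Ind_x(Q)$.
\end{proof}

In the Hausdorff case, primitivity can now be read off from the groupoid.

\begin{Thm}\label{t:primitive}
Let $\G$ be a second countable Hausdorff ample groupoid and $\Bbbk$ an uncountable field. If $\kG$ is primitive, then $\G$ is ICC and has a dense orbit. The converse holds if the isotropy groups are polycyclic-by-finite.
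\end{Thm}
\begin{proof}
Let $\kG$ be primitive. There is a dense orbit by~\cite[Proposition~4.9]{St16}. If $\G$ is not ICC, then after removing units we have a non-empty bounded open normal set $F$ disjoint from $\G\skel 0$. Take $V$, $m\geq1$ and $z$ from Lemma~\ref{l:normal}(1), with $W=\dom(F)$. The corner $\chi_V\kG\chi_V$ is primitive and of countable dimension. Its center embeds in the endomorphism ring of a faithful simple module, so it is an algebraic domain and hence a field. Thus $z-m\chi_V\neq0$ is invertible in the corner. But for $x\in V$ it annihilates the non-zero module $\chi_V\Ind_x(\Bbbk)=\Bbbk[\mathcal O_x\cap V]$, where $G_x$ acts trivially on $\Bbbk$. This is a contradiction.

Conversely, let $\G$ be ICC with a dense orbit. It is topologically transitive and, by Lemma~\ref{l:normal}(3), has no non-trivial finite normal subgroupoid. So $\kG$ is prime by Theorem~\ref{t:connell}. By Theorem~\ref{t:EH}, it suffices to show that every non-zero ideal $I$ has non-zero intersection with the countable subring $A_0$ generated by the $\chi_U$.

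Take $z\in I$ and $a\in A_0$ as in Lemma~\ref{l:separated}(1). The bimodule
\[M=\{(\p_1,\p_2)\mid\p_1\eta a-\p_2\eta z=0\ \text{for all}\ \eta\in\kG\}\]
contains $(z,a)$. By Lemma~\ref{l:isotropy} and Proposition~\ref{p:delta}, it has a non-zero element supported in a bounded open normal set, and hence in $\G\skel 0$. Cutting down, we find $0\neq(c_1\chi_V,c_2\chi_V)\in M$ with $c_1,c_2\in\Bbbk$. Then $\chi_V\kG(c_1a-c_2z)=0$, and primeness gives $c_1a=c_2z$. As $a$ and $z$ are non-zero, so are both scalars. Therefore $a\in I$.
\end{proof}

\subsection{Counterexamples}
We show that the hypotheses above cannot simply be deleted. The first example is modeled on the modular group algebra of $C_p\wr\mathbb Z$, whose radical was studied by Wallace~\cite{Wa}.

\begin{Example}\label{e:exel}
Let $C$ be a cyclic group and let $A=\bigoplus_{i\in\mathbb Z}C$, with generators $a_i$. Put $\Gamma=A\rtimes\langle t\rangle$, where $ta_it\inv=a_{i+1}$. Let $\Gamma$ act on the space $X$ of $2$-adic integers, with $A$ acting trivially and $t$ adding $1$. The groupoid $\G=\Gamma\ltimes X$ is Hausdorff, minimal and second countable, and all its isotropy groups are $A$. We consider two cases:
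\begin{itemize}
\item[(a)] $\Bbbk$ is arbitrary, $C$ is infinite and $u_i=a_i-1$;
\item[(b)] $\Bbbk$ is a field of characteristic $p$, $|C|=p$ and $u_i=(a_i-1)^{p-1}$.
\end{itemize}
Let $I$ be the ideal of $\kG$ generated by the $u_i^2$, which is zero in case (b). Then $\kG/I$ is a skew Laurent polynomial ring in $t$ over $C(X,\Bbbk)\otimes B$, where $B=\Bbbk A/(u_i^2\mid i\in\mathbb Z)$ and $C(X,\Bbbk)$ is the ring of locally constant functions. In the corresponding skew Laurent series ring,
\[(1-u_0t)\inv=\sum_{n\geq0}u_0u_1\cdots u_{n-1}t^n,\]
and no coefficient is zero. Hence $1-u_0t$ has no left inverse in $\kG/I$ and lies in a maximal left ideal. So there is a simple $\kG$-module with annihilator $P\supseteq I$ and with a vector $0\neq v=u_0tv$. Since $v=u_0\cdots u_{n-1}t^nv$, no product $u_0\cdots u_{n-1}$ belongs to $P$.

Suppose that $P=\Ind_x(Q)$ with $Q$ primitive. Then $Q$ is a maximal ideal of the commutative ring $\Bbbk A$ containing every $u_i^2$, and hence every $u_i$. This gives $u_0\in P$, a contradiction. Thus \emph{Exel's conjecture fails over every base ring}.

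In case (b) we even have $P=0$. Indeed, by Lemma~\ref{l:germ} a non-zero ideal contains some $\chi_V\alpha$ with $V\neq\emptyset$ and $0\neq\alpha\in\Bbbk\langle a_{-n},\ldots,a_n\rangle$. The socle of this local algebra is spanned by $u_{-n}\cdots u_n$, so the ideal contains $\chi_Vu_{-n}\cdots u_n$. Choose $l$ so that the sets $V+j$ with $0\leq j\leq l$ cover $X$. Conjugating by $t^j$ and multiplying, we see that the ideal contains each $\chi_{V+j}u_{-n}\cdots u_{n+l}$. It therefore contains $u_{-n}\cdots u_{n+l}$ and its conjugate $u_0\cdots u_{2n+l}\notin P$. So $\kG$ is primitive, although $0\neq u_0\in\R$ and no isotropy group algebra is semiprime. Condition (1) of Theorem~\ref{t:semiprimitive} holds, while (3) and (5) fail.
\end{Example}

Theorems~\ref{t:EH} and~\ref{t:primitive} fail over every countable field. The construction is in the spirit of Formanek's method for free products~\cite{Fo}.

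\begin{Example}\label{e:countable}
Let $\Bbbk$ be a countable field and let $\G$ be the product of $\mathbb Z$ with the Cuntz groupoid on $\{0,1\}^{\mathbb N}$. Its isotropy groups are $\mathbb Z$ and $\mathbb Z^2$, and it is not ICC. We have $\kG=L\otimes\Bbbk[t,t\inv]$, where $L$ is the Leavitt algebra with generators $s_0,s_1,s_0^*,s_1^*$. Enumerate the non-zero elements of $\Bbbk[t]$ as $q_1,q_2,\ldots$. Since $L$ is central simple~\cite[Section~3]{St16}, every non-zero ideal of $\kG$ contains some $q_n$.

The algebra $\kG$ acts on the functions $v\colon\{0,1\}^{\mathbb N}\to\Bbbk(t)$, with $t$ acting by multiplication, $(s_i^*v)(\xi)=v(i\xi)$ and $(s_iv)(j\xi)=\delta_{ij}v(\xi)$. Put $w_n=1^n0$ for $n\geq1$. Define
\[v(w_{n_1}\cdots w_{n_j}000\cdots)=(q_{n_1}\cdots q_{n_j})\inv\qquad(j\geq0),\]
and let $v$ vanish elsewhere. Then $v(\xi)=q_nv(w_n\xi)$ for all $\xi$, so $v\in q_nLv$ for all $n$. Hence no $q_n$ annihilates a simple quotient of the cyclic module $\kG v$, and $\kG$ is primitive. On the other hand, the simple modules of the isotropy groups are finite dimensional, so every induced primitive ideal contains some $q_n$.
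\end{Example}

Finally, semiprimeness does not imply semiprimitivity even for finitely generated groups.

\begin{Prop}\label{p:growth}
Let $\Gamma$ be a finitely generated group of subexponential growth, $A$ a normal elementary abelian $p$-subgroup and $\Bbbk$ a field of characteristic $p$. Then the ideal of $\Bbbk\Gamma$ generated by the $a-1$ with $a\in A$ is locally nilpotent, and so is contained in $J(\Bbbk\Gamma)$.
\end{Prop}
\begin{proof}
A finite subset of the ideal lies in the span of the elements $(a-1)g$ with $a\in A\cap T$ and $g\in T$, for some finite $T\subseteq\Gamma$ containing $1$. A product of $n$ such elements has the form
\[(a_1-1)g_1\cdots(a_n-1)g_n=(b_1-1)\cdots(b_n-1)g_1\cdots g_n,\]
where $b_i=(g_1\cdots g_{i-1})a_i(g_1\cdots g_{i-1})\inv$. Let $\rho$ be the rank of $\langle b_1,\ldots,b_n\rangle$. The augmentation ideal of this subgroup has zero $(\rho(p-1)+1)$-th power. So if the product is non-zero, then $\rho\geq n/(p-1)$. The elements
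\[a_1^{\varepsilon_1}g_1\cdots a_n^{\varepsilon_n}g_n=b_1^{\varepsilon_1}\cdots b_n^{\varepsilon_n}g_1\cdots g_n\qquad(\varepsilon_i\in\{0,1\})\]
take at least $2^\rho$ values, whence $|T^{2n}|\geq2^{n/(p-1)}$. This is false for large $n$.
\end{proof}

\begin{Example}\label{e:passman}
Let $G$ be the first Grigorchuk group and $X$ the infinite orbit of the ray $111\cdots$. Put $\Gamma=A\rtimes G$, where $A=\bigoplus_XC_p$. Bartholdi and Erschler showed that the finitely generated group $\Gamma$ has growth $\exp(n^\alpha)$ with $\alpha<1$~\cite[Lemma~5.1]{BE}. So $J(\Bbbk\Gamma)\neq0$ for every field $\Bbbk$ of characteristic $p$, by Proposition~\ref{p:growth}.

The group $G$ is infinite and its non-trivial normal subgroups have finite index~\cite[Chapter~VIII]{dlH}. Hence a finite normal subgroup of $\Gamma$ lies in $A$. It is then trivial, because the union of the supports of its elements is a finite $G$-invariant subset of $X$. By Connell's theorem $\Bbbk\Gamma$ is prime, and in particular has no non-zero nilpotent ideal. Conditions (2) and (4) of Theorem~\ref{t:semiprimitive} hold, while (1) fails.
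\end{Example}

\section{Applications to inverse semigroups}
Let $S$ be an inverse semigroup, with idempotents $E(S)$ and maximal subgroups $G_e$. Domanov~\cite{Do} proved that $\Bbbk S$ is semiprimitive if every $\Bbbk G_e$ is, and Munn~\cite{Mu} proved the converse when $E(S)$ is pseudofinite. We give a criterion that needs no assumption on $E(S)$.

We use the following facts about the universal groupoid $\mathscr U(S)$, for which see~\cite[Section~5]{St16} and~\cite{St10}. One has $\Bbbk S\cong\Bbbk\mathscr U(S)$. The units are the characters of $E(S)$, and $D(e)$ denotes the set of those taking the value $1$ at $e$. The principal characters $\chi_e$ form a $\Bbbk$-dense invariant set. The sets
\begin{equation}\label{eq:basic}
D=D(e)\setminus(D(e_1)\cup\cdots\cup D(e_n))\qquad(e_1,\ldots,e_n<e,\ n\geq0)
\end{equation}
form a neighborhood basis at $\chi_e$. The map $t\mapsto[t,\chi_{t^*t}]$ is a bijection from $S$ onto the arrows between principal characters. It sends $t$ to an arrow from $\chi_{t^*t}$ to $\chi_{tt^*}$ and respects the products of composable arrows. Finally, $\mathscr U(S)$ is Hausdorff exactly when $S$ is \emph{Hausdorff}, that is, when the common lower bounds of any two elements form a finitely generated lower set. All $E$-unitary and $0$-$E$-unitary inverse semigroups are Hausdorff.

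For a prime $p$, define a \emph{$p$-obstruction} in $S$ to be an element $s\in G_e$ of order $p$, together with idempotents $e_1,\ldots,e_n<e$, such that the set $E'=\{f\leq e\mid f\nleq e_i\ \text{for all}\ i\}$ satisfies:
\begin{itemize}
\item[(i)] $sf=fs\neq f$ for all $f\in E'$;
\item[(ii)] the sets $\{tst^*\mid t^*t\in E',\ tt^*=h\}$, for $h\in E(S)$, are finite and of bounded size.
\end{itemize}

\begin{Thm}\label{t:inverse}
Let $S$ be an inverse semigroup and $\Bbbk$ a commutative ring with unit.
\begin{enumerate}
\item If $J(\Bbbk G_e)^m=0$ for a fixed $m$ and all $e\in E(S)$, then $J(\Bbbk S)^m=0$.
\item If $S$ is Hausdorff and $\Bbbk$ is a field of characteristic $p>0$, then $\Bbbk S$ is semiprime if and only if $S$ has no $p$-obstruction.
\end{enumerate}
Under the hypotheses of both parts, $\Bbbk S$ is semiprimitive if and only if $S$ has no $p$-obstruction.
\end{Thm}
\begin{proof}
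For (1), \eqref{eq:product} shows that $\R^m$ has zero fiber at every principal character. These are $\Bbbk$-dense, so $\R^m=0$. Now use $J(\Bbbk S)\subseteq\R$.

For (2) we apply Corollary~\ref{c:orderp}. Given a $p$-obstruction, let $D$ be as in \eqref{eq:basic} and let $B=\{[s,\theta]\mid\theta\in D\}$. The characters $\chi_f$ with $f\in E'$ are the principal characters in $D$ and are dense in it. By (i), the arrows of $B$ at these characters are non-unit isotropy arrows. The isotropy is closed, the unit space is open and $s^p=e$, so $B$ consists of isotropy arrows of order $p$. Let $F$ be the set of their conjugates. Its fiber at $\chi_h$ is the set in (ii). By lower semicontinuity of $|F_x|$ and density of the principal characters, $F$ is bounded.

Conversely, a non-empty bounded open normal set of arrows of order $p$ contains an arrow $[s,\chi_e]$ with $s\in G_e$ of order $p$. It therefore contains $\{[s,\theta]\mid\theta\in D\}$ for some $D$ as in \eqref{eq:basic}. For $f\in E'$, the arrow $[s,\chi_f]$ is a non-unit isotropy arrow, so $sfs^*=f$ and $sf\neq f$. This gives (i), and (ii) follows from boundedness.

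For the last statement, a ring with nilpotent radical is semiprimitive exactly when it is semiprime.
\end{proof}

\end{document}
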